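# First-Order Transitions in String-Net Models with a String Tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the two-dimensional Levin-Wen model with a string tension, for an arbitrary unitary fusion category of total quantum dimension $D$. Combining reflection positivity with operator inequalities, we prove that the string-net vacuum gives way to the polarized state through a first-order transition whenever $D\ge 5\times10^6$. The transition lies at $J_{\rm e}/J_{\rm p}=1/3-4/(15D^2)+O(D^{-3})$. This confirms the mean-field scenario conjectured for large $D$ and corrects its $1/D^2$ term. For every $D^2\ge3$, and hence for the golden string-net model, we also prove that the transition at negative plaquette coupling and zero tension is first order. The order of the two topological transitions of a single golden layer is not settled here.

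---

Topological phases have no local order parameter, so Landau theory says little about how they break down. The Levin-Wen models [1] with a string tension [2] are a standard testing ground for this question. For Fibonacci anyons on the honeycomb lattice, Schulz, Dusuel, Schmidt, and Vidal [3] used series expansions and exact diagonalizations to locate three transitions. They reported continuous ones at the two ends of the topological phase and a first-order one between the nontopological phases. A continuous transition was also reported for Ising anyons [4].

Dusuel and Vidal [5] later found first-order transitions in a mean-field treatment, which they argued becomes exact at large $D$. Variational tensor networks also favor first order in the Fibonacci case [6]; see Ref. [7] for the present status. Exact information is available on the ladder [2,8], and Abelian $\mathbb Z_m$ theories map onto Potts models [9]. To our knowledge, the order of the transition has not been proved for any two-dimensional string net that does not reduce to a spin model. Quantum Pirogov-Sinai theory [10] starts from a Hamiltonian that is diagonal in a product basis, which the string-net vacuum does not provide.

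The purpose of this Letter is to give such a proof, for all unitary fusion categories of large enough $D$, and to locate the transition. We follow the strategy of Kotecký and Shlosman for large-entropy classical models [11], together with the exponential-localization idea of Fröhlich and Lieb [12]. The reflection positivity we need extends that found by Jaffe and Liu at zero tension [13].

*Hilbert space.—* Consider a nontrivial unitary fusion category with labels $s$, trivial label $0$, and quantum dimensions $d_s$. We set
$$D^2=\sum_s d_s^2,\qquad \epsilon=1/D .$$
The golden model has $D^2=(5+\sqrt5)/2$. The Hilbert space is spanned by the edge labelings of the honeycomb lattice that obey the branching rules, with a multiplicity space at each vertex if needed.

We use the standard description of this space by string diagrams on the surface punctured at the plaquette centers [1,14]. The graph dual to any triangulation of the punctures gives an orthonormal basis, and these bases are related by unitary $F$ moves. The operator $B_p^s$ inserts a loop $s$ around $p$. These operators obey the fusion rules and commute on different plaquettes. The projector $B_p=\epsilon^2\sum_sd_sB_p^s$ satisfies $B_p^sB_p=d_sB_p$, and in its image strings can be slid across $p$.

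It is convenient to view plaquettes as *sites* of a triangular lattice and edges as its *bonds*. Sites are pairs $(i,j)$ with $i+j$ even, and their neighbors are $(i\pm2,j)$ and $(i\pm1,j\pm1)$. Both coordinates have period $\Lambda$, a multiple of 8. There are $N=\Lambda^2/2$ sites, $3N$ bonds, and $2N$ triangles.

A bond is *empty* if its label is $0$. By the branching rules, a triangle has zero, one, or three empty bonds. We call it *mixed* if it has exactly one.

*Model.—* The Hamiltonian is
$$H=-J_{\rm p}\sum_pB_p-J_{\rm e}\sum_eL_e,\tag{1}$$
where $L_e$ projects onto states in which $e$ is empty. As in Ref. [3], the angle $\theta$ is defined by $(J_{\rm p},J_{\rm e})\propto(\cos\theta,\sin\theta)$.

The operators $B_p$ and $L_e$ commute unless $p$ is an endpoint of $e$. In that case
$$L_eB_pL_e=\epsilon^2L_e,\qquad B_pL_eB_p=\epsilon^2B_p.\tag{2}$$
The first relation holds because $B_p^s$ gives an empty bond the label $s$. For the second, slide all strings crossing $e$ over $p$. This shows that $B_p$ and $B_pL_e$ have the same image, on which the second relation follows from the first. In particular, $\|L_eB_p\|=\epsilon$.

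Let $E_0$ be the ground-state energy and $\omega$ the uniform mixture of the ground states. The functions $E_0/N$ are concave and uniformly Lipschitz in the couplings, so they converge along subsequences of sizes. We write $e_0$ for any such limit, and all results hold for each of them. Constants hidden in $O(\cdot)$ depend neither on the category nor on the size. When $J_{\rm p}>0$, we take $J_{\rm p}=1$ and write $x=J_{\rm e}$.

*Limiting cases.—* Three exactly solvable points provide the trial states that we need.

(a) $\theta=0$: A ground state $\Omega$ has $B_p=1$ for all $p$. If a set $\mathcal F$ of bonds contains no cycle, removing its leaves one at a time with Eq. (2) gives
$$\Big\langle\Omega\Big|\prod_{e\in\mathcal F}L_e\Big|\Omega\Big\rangle=\epsilon^{2|\mathcal F|}.\tag{3}$$
On such a set, the $L_e$ are therefore independent variables of mean $\epsilon^2$. Dressing $\Omega$ by a local unitary transformation (see Supplemental Material) gives, for $0\le x\le1$,
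$$e_0\le-1+\frac{6-108x}{25}\,\epsilon^2+O(\epsilon^3).\tag{4}$$

(b) $\theta=\pi/2$: The ground state $|0\rangle$ has all bonds empty. The ansatz of Ref. [5] contains two states $\Psi_\pm$, recalled in the Supplemental Material, for which
$$\langle B_p\rangle_+=4\epsilon^2(1-\epsilon^2),\qquad\langle B_p\rangle_-=0,\qquad\langle L_e\rangle_\pm=r_{\rm A}:=(1-\epsilon^2)^2+\frac{\epsilon^4}{D^2-1}.\tag{5}$$

(c) $\theta=\pi$: The ground states have $B_p=0$ for all $p$. For the golden model, a jump in $\partial_\theta e_0$ was seen here on clusters of up to 13 plaquettes [3]. It survives in the thermodynamic limit.

**Theorem 1.** *Let $D^2\ge3$ and $J_{\rm p}=-1$. Then*
$$\frac{\partial e_0}{\partial J_{\rm e}}\Big|_{0^-}-\frac{\partial e_0}{\partial J_{\rm e}}\Big|_{0^+}\ \ge\ \frac{(D^2-2)(5D^2-11)}{2D^2(D^2-1)}>0 .$$
*For the golden string-net model, the jump exceeds $0.6$.*

*Proof.* Choose a perfect matching $\mathcal M$ of the sites and let $\chi=\prod_{e\in\mathcal M}(L_e-\epsilon^2)\Omega$. By Eq. (2), $B_p\chi=0$ for all $p$. The matching plus any one bond contains no cycle. Hence Eq. (3) shows that, in the normalized state, $\langle L_e\rangle=1-\epsilon^2$ on $\mathcal M$ and $\langle L_e\rangle=\epsilon^2$ elsewhere. The average over bonds is $r_{\rm B}=(1+4\epsilon^2)/6$.

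The trial states $\Psi_-$ and $\chi$ give $e_0\le-3J_{\rm e}r_{\rm A}$ and $e_0\le-3J_{\rm e}r_{\rm B}$, while $e_0=0$ at $J_{\rm e}=0$. The jump is thus at least $3(r_{\rm A}-r_{\rm B})$, which is the stated expression. ∎

*Phase diagram.—* We now turn to the topological transition, at $J_{\rm p}=1$ and $x>0$. Let $\rho=\sum_eL_e/3N$ be the fraction of empty bonds. The function $r(x)=-e_0'(x)/3$ is nondecreasing and is defined outside a countable set.

**Theorem 2.** *For every unitary fusion category with $D\ge5\times10^6$, there is a coupling $x_{\rm c}$ such that $r(x)<0.1$ for $x<x_{\rm c}$ and $r(x)>0.9$ for $x>x_{\rm c}$. The slope of $e_0$ therefore jumps by at least $2.4$ at $x_{\rm c}$.*

The proof has three steps.

First, we show that a finite density of mixed triangles is exponentially unlikely, whatever the value of $x$. Let $k_p$ count the empty bonds at $p$, and let $z_p$ project onto $k_p=0$. Write
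$$H=H_{\rm d}-\sum_pV_p,\qquad H_{\rm d}=-\sum_pz_pB_pz_p-x\sum_eL_e,\qquad V_p=B_p-z_pB_pz_p .$$
The operator $H_{\rm d}$ commutes with every $L_e$. Since $1-z_p\le k_p$, Eq. (2) gives $\|(1-z_p)B_p\|^2\le6\epsilon^2$. Hence
$$\|V_p\|\le\sqrt6\,\epsilon+6\epsilon^2\le v:=2.5\,\epsilon .$$

Let $M$ count the mixed triangles. At each end of its empty bond, a mixed triangle has a nonempty bond attached to a site with $k_p\ge1$. Every bond borders two triangles, so $M\le\sum_{p:k_p\ge1}(6-k_p)$. With $c=\max(1,3x)$, we obtain
$$H_{\rm d}\ge-\sum_p\big(z_p+xk_p/2\big)\ge-cN+M/6 .$$
Using $\Omega$ and $|0\rangle$ as trial states, it follows that
$$-c-v\le E_0/N\le-c.\tag{6}$$

Let $\Psi$ be a normalized ground state and $\Phi=e^{\lambda M}\Psi$, with $\lambda\ge0$. Only the six triangles around $p$ can be changed by $V_p$, so $\|e^{\lambda M}V_pe^{-\lambda M}\|\le ve^{6\lambda}$. Taking the scalar product of $e^{\lambda M}He^{-\lambda M}\Phi=E_0\Phi$ with $\Phi$ gives
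$$\frac{d}{d\lambda}\ln\|\Phi\|^2=2\,\frac{\langle\Phi|M|\Phi\rangle}{\|\Phi\|^2}\le12Nve^{6\lambda}.$$
Thus $\omega(e^{2\lambda M})\le\exp(2Nve^{6\lambda})$. For $\mu\ge1/2$, Markov's inequality with $e^{6\lambda}=\mu/(6v)$ yields
$$\omega(M\ge\mu N)\le(82\epsilon)^{\mu N/3}.\tag{7}$$

Second, we make this estimate local. The joint distribution of the commuting variables $L_e$ is a classical probability measure, and it is reflection positive (see Supplemental Material). As shown there, the chessboard estimate turns Eq. (7) into
$$\omega(\text{all triangles of }\mathcal T\text{ are mixed})\le w^{|\mathcal T|},\qquad w=(82\epsilon)^{1/4},\tag{8}$$
for every set $\mathcal T$ of triangles. Our hypothesis on $D$ ensures that $w\le1/15$. Empty and nonempty bonds are separated by closed chains of mixed triangles. Counting these chains (see Supplemental Material) gives
$$\limsup_{N\to\infty}\ \omega[\rho(1-\rho)]\le\frac32\sum_{\ell\ge2}\frac{(\ell+2)^2}{\ell}\,5^{\ell-2}w^\ell\le0.085.\tag{9}$$

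Third, we show that $\rho$ does not fluctuate when $e_0'(x)$ exists. Any sequence of states whose energy per site tends to $e_0(x)$ has $\langle\rho\rangle\to r(x)$. This follows from the variational principle at couplings slightly above and below $x$.

We apply this remark to $\omega$ and to the state proportional to $\omega[(1+\rho)\,\cdot\,(1+\rho)]$. The latter is admissible, since its excess energy is at most $\frac12\|[\rho,[H,\rho]]\|=O(1/N)$. Subtracting the two statements gives
$$\omega\big[(\rho-r)^2(2+\rho+r)\big]=\omega\big[(\rho-r)\big((1+\rho)^2-(1+r)^2\big)\big]\longrightarrow0 .$$
Equation (9) then implies $r(1-r)\le0.085$, so that $r<0.1$ or $r>0.9$.

Finally, Eq. (6) and concavity give $r<1/3$ for $x<1/3-v$, and $r>2/3$ for $x>1/3+v$. Since $r$ is monotonic, it crosses the forbidden interval at a single point $x_{\rm c}$, with $|x_{\rm c}-1/3|\le v$. ∎

Theorem 2 covers, for instance, $SU(2)_k$ at large level and the product of 24 or more Fibonacci categories.

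It also gives a first-order transition out of the doubled Fibonacci order itself. Put an $m$-state spin $\sigma_p$ on each plaquette of the golden model. Multiply $B_p$ by the projector onto the uniform superposition of $\sigma_p$, and $L_{pq}$ by $\delta_{\sigma_p\sigma_q}$. At $\theta=0$, the spins form a product state, and the topological order is doubled Fibonacci for every $m$. The spins are dual to a $\mathbb Z_m$ string net [9], up to boundary twists and a global charge that change $E_0$ by $O(\Lambda)$. Theorem 2 thus applies for $m\ge7\times10^{12}$. The model of Ref. [3] is the case $m=1$.

*Position of the transition.—* The transition point and the size of the jump can be determined more precisely.

**Theorem 3.** *Under the hypothesis of Theorem 2,*
$$x_{\rm c}=\frac13-\frac{4}{15D^2}+O(D^{-3}).\tag{10}$$
*Moreover, $r=O(D^{-2})$ for $x<x_{\rm c}$, and $1-r=O(D^{-2})$ for $x>x_{\rm c}$.*

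*Proof.* Set $x_*=1/3-4\epsilon^2/15$ and $e_*=-1-6\epsilon^2/5$. For $|x-1/3|\le v$, Eq. (4) and the state $\Psi_+$ give
$$e_0(x)\le\min\{e_*,\ e_*-3(x-x_*)\}+O(\epsilon^3).\tag{11}$$
In the Supplemental Material, we prove the matching lower bound
$$e_0(x_*)\ge e_*-O(\epsilon^3).\tag{12}$$
If $x_{\rm c}>x_*$, Theorem 2 gives $e_0(x_{\rm c})\ge e_0(x_*)-0.3(x_{\rm c}-x_*)$. If $x_{\rm c}<x_*$, it gives $e_0(x_{\rm c})\ge e_0(x_*)+2.7(x_*-x_{\rm c})$. In both cases, Eqs. (11) and (12) imply $2.7\,|x_{\rm c}-x_*|\le O(\epsilon^3)$.

It remains to bound $r$. For $|x-1/3|=O(\epsilon^2)$, a given triangle is mixed with probability $O(\epsilon^2)$ (see Supplemental Material). In Eq. (9), this bound can replace $w^\ell$ for $\ell<8$. The remaining terms sum to $O(w^8)=O(\epsilon^2)$. Hence $r(1-r)=O(\epsilon^2)$ on both sides of $x_{\rm c}$, and monotonicity extends the two estimates to all $x$. ∎

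Since $\langle B_p\rangle=-e_0-3xr$, the flux density $1-\langle B_p\rangle$ jumps from $O(D^{-2})$ to $1-O(D^{-2})$ at the same point.

The mean-field value $x_{\rm c}=1/3-1/(3D^2)$ [5] thus has the correct limit, but not the correct first correction. Formal expansions of this type have long been used for Potts models [15]. Equation (10) holds for every category and involves no $F$ symbols.

Although our proof does not reach small $D$, the first two terms of Eq. (10) are close to the series estimates collected in Ref. [5]:

| | $\mathbb Z_2$ | $\mathbb Z_3$ | Fibonacci | Ising |
|---|---|---|---|---|
| $D^2$ | 2 | 3 | 3.618 | 4 |
| Mean field [5] | 0.1667 | 0.2222 | 0.2412 | 0.2500 |
| Eq. (10), two terms | 0.2000 | 0.2444 | 0.2596 | 0.2667 |
| Series | 0.2097 | 0.2466 | 0.261 | 0.267 |

For the golden model, this extrapolation gives $\theta=0.2540$, to be compared with $0.255$ [3] and $0.254$ [6].

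*Outlook.—* Of the three transitions reported for the golden model in Ref. [3], we have established the one at $\theta=\pi$. For the transition at positive tension, we have determined the order and the asymptotic position in all theories with sufficiently large $D$.

The threshold on $D$ is far from optimal, and the single golden layer lies well below it. Its transitions near $\theta=0.255$ and $\theta=-0.63$ remain open at this level of rigor. We have also not shown that the gap stays open up to $x_{\rm c}$. Reflection positivity holds for every $D$, so chessboard estimates on larger blocks may be a way to approach the golden case.

## Supplemental Material

We give here the derivations of Eqs. (4), (5), (8), (9), and (12).

### Expansion in the vicinity of $\theta=0$

Consider the trial state $e^S\Omega$, with
$$S=\frac15\sum_{e=pq}\big(L_eB_pB_q-B_pB_qL_e\big).$$
Each term is anti-Hermitian and has norm $O(\epsilon)$. By Eq. (2), it maps $\Omega$ to $\chi_e/5$, where $\chi_e=(L_e-\epsilon^2)\Omega$. By Eq. (3), the $\chi_e$ are orthogonal and have squared norm $\epsilon^2(1-\epsilon^2)$.

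Let $X$ be one of the projectors $n_p:=1-B_p$ or $L_f$. Expand $e^{-S}Xe^S$ in nested commutators. The remainder after second order is $O(\epsilon^3)$. To this accuracy, $S$ can be replaced by the sum $S'$ of its terms within a fixed distance of $X$. Thus $\langle X\rangle=\|Xe^{S'}\Omega\|^2+O(\epsilon^3)$.

We have $n_p\chi_e=\chi_e$ if $p\in e$, and $n_p\chi_e=0$ otherwise. Also, $\|L_fL_e\Omega\|=\epsilon^2$ for $e\ne f$. Therefore
$$n_pe^{S'}\Omega=\frac15\sum_{e\ni p}\chi_e+O(\epsilon^2),\qquad L_fe^{S'}\Omega=\frac65L_f\Omega+O(\epsilon^2).$$
Up to $O(\epsilon^3)$, this gives $\langle n_p\rangle=6\epsilon^2/25$ and $\langle L_f\rangle=36\epsilon^2/25$. Equation (4) follows.

### Expansion in the vicinity of $\theta=\pi/2$

The following computation is that of Ref. [5]. Fix a site $p_0$ and let
$$\Psi_\pm=\prod_{p\ne p_0}\Big(\sum_s\psi_sB_p^s\Big)|0\rangle,\qquad\psi_0=\sqrt{1-\epsilon^2},\qquad\psi_{s\neq0}=\pm\frac{\epsilon^2d_s}{\sqrt{1-\epsilon^2}} .$$
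Note that $\sum_s\psi_s^2=1$.

A bond between loops $t_p$ and $t_q$ can be empty only if $t_p=t_q$. Since $p_0$ carries no loop, $\langle0|\prod_{p\ne p_0}B_p^{t_p}|0\rangle$ vanishes unless all $t_p=0$. The states $\prod_{p\ne p_0}B_p^{s_p}|0\rangle$ are thus orthonormal, and
$$\langle B_p\rangle=\epsilon^2\Big(\sum_s\psi_sd_s\Big)^2\qquad(p\neq p_0).$$

Two adjacent loops $s$ leave their common bond empty with amplitude $1/d_s$. Away from $p_0$, this gives $\langle L_e\rangle=\sum_s\psi_s^4/d_s^2$. These are the values in Eq. (5). The site $p_0$ does not affect energies per site in the limit $N\to\infty$.

### Reflection positivity

Let $J_{\rm p},J_{\rm e}\ge0$. Let $\vartheta$ be the reflection in a line of constant integer $i$ or $j$. This line and the parallel line half a period away cut the torus into two halves. Let $F$ and $G$ be real functions of the $L_e$, for bonds contained in one closed half. We show that $\omega(F\,\vartheta G)$ is a symmetric, positive semidefinite form.

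A horizontal cut consists of bonds. A vertical cut is crossed by horizontal bonds. In that case we flip each crossing bond by an $F$ move, replacing it with the other diagonal of its rhombus. The cut then consists of bonds of the new triangulation. The $B_p$, and the $L_e$ of unflipped bonds, keep their form.

Let $a$ denote the labels along the cut, and let $\mathcal V_a$ be the space of one half with these boundary labels. Reflecting a diagram and taking the adjoint of each vertex is an antiunitary map onto the other half. The Hilbert space is therefore
$$\bigoplus_a\mathcal V_a\otimes\overline{\mathcal V_a}.$$
Let $\mathcal K$ be the closed convex cone generated by the operators $T\otimes\overline T$, where $T$ maps one space $\mathcal V_a$ into one space $\mathcal V_{a'}$. It contains the identity and is closed under products. The terms of $-H$ are of three kinds.

(i) The terms away from the cut, and the $L_e$ on the cut, preserve $a$. Their sum has the form $\bigoplus_a(A_a\otimes1+1\otimes\overline{A_a})$. Its exponential lies in $\mathcal K$.

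(ii) For $p$ on the cut, the loop inserted by $B_p^s$ consists of an arc and its mirror image. It crosses the cut twice, each time alongside a string $b$. At both crossings, insert the resolution
$$\mathrm{id}_{b\otimes s}=\sum_{c,\alpha}\alpha^\dagger\alpha,$$
where $\alpha:b\otimes s\to c$ runs over orthogonal coisometries. Place $\alpha$ on one side of the cut and $\alpha^\dagger$ on the other. Each resulting term is a map on one half times its mirror image, with a positive coefficient. Hence $B_p\in\mathcal K$. This is the observation of Ref. [13].

(iii) For a flipped bond $e$, the image of $L_e$ consists of diagrams in which two parallel strings $b,b'$ cross the cut inside the rhombus. By the same resolution of the identity, the normalized local state is
$$\sum_{c,\alpha}\sqrt{\frac{d_c}{d_bd_{b'}}}\ |bb';c\alpha\rangle\otimes\overline{|bb';c\alpha\rangle}.$$
The projector onto this state is a positive combination of operators $T\otimes\overline T$, with $T=|bb';c\alpha\rangle\langle bb';c'\alpha'|$. Summing over $b$ and $b'$ gives $L_e\in\mathcal K$.

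By the Trotter formula, $e^{-\beta H}\in\mathcal K$. The operator $F$ acts as $\bigoplus_aF_a\otimes1$, and $\vartheta G$ acts as $\bigoplus_a1\otimes\overline{G_a}$. Only generators with $a'=a$ contribute to a trace, and for these
$$\mathrm{Tr}\big[(T\otimes\overline T)\,F\,\vartheta G\big]=\mathrm{Tr}(TF_a)\,\overline{\mathrm{Tr}(TG_a)} .$$
Thus $\mathrm{Tr}(e^{-\beta H}F\,\vartheta G)$ is a positive semidefinite Hermitian form. It is real, and hence symmetric. Normalizing and letting $\beta\to\infty$ proves the claim.

### Chessboard and contour estimates

We use the chessboard estimate [16] in the following form. Tile a torus by $n$ congruent rectangles, with an even number in each direction. Assume that a probability measure $P$ is reflection positive for all lines between rectangles. For events $A_b$ in distinct rectangles $b$,
$$P\Big(\bigcap_bA_b\Big)\le\prod_bP(\widehat A_b)^{1/n},$$
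where $\widehat A_b$ is the event that the images of $A_b$ under successive reflections occur in all rectangles.

Each triangle has a vertical axis $\{i\}\times[j,j+1]$ and extends from $i-1$ to $i+1$. Given $\mathcal T$, choose the residue $i_0$ modulo 4 that contains the fewest axes of $\mathcal T$. Tile the torus by the $N/2$ rectangles
$$[i_0+4a,\ i_0+4a+4]\times[j,j+1].$$
Each contains three whole triangles. At least $3|\mathcal T|/4$ triangles of $\mathcal T$ lie inside a rectangle.

If $A_b$ requires $\kappa\ge1$ given triangles to be mixed, then $\widehat A_b$ implies $M\ge\kappa N/2$. By Eq. (7), $\omega(\widehat A_b)^{2/N}\le(82\epsilon)^{\kappa/3}$. Multiplying over rectangles proves Eq. (8).

To prove Eq. (9), take the union of the empty bonds and the entirely empty triangles, and thicken it slightly. Its boundary consists of disjoint simple closed curves, which we call contours. Each contour follows a closed walk of $\ell\ge2$ empty bonds, oriented so that the exterior is on the left.

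The triangle to the left of each step is mixed. These triangles are distinct, because a mixed triangle has only one empty bond. By Eq. (8), a given walk is a contour with probability at most $w^\ell$.

A step cannot be followed by another side of its left triangle, which leaves five choices. The last step is fixed by closure, and each contour has $\ell$ starting points. There are thus at most $6N\,5^{\ell-2}/\ell$ possible contours of length $\ell$. Noncontractible contours have $\ell\ge\Lambda/2$. Since $5w\le1/3$, the probability that one is present tends to zero.

A contractible contour, lifted to the plane, runs along a walk contained in a lattice rhombus of side at most $\ell/2$. It therefore encloses at most $3(\ell/2+1)^2$ bond midpoints. If all contours are contractible, any pair made of an empty and a nonempty bond is separated by one of them. Counting such pairs gives
$$(3N)^2\rho(1-\rho)\le3N\sum_{\text{contours}}3(\ell/2+1)^2 .$$
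Taking expectations gives the series in Eq. (9). Since $(\ell+2)^2/\ell\le\ell+6$, that series is at most
$$\frac32\,w^2\sum_{n\ge0}(n+8)\,3^{-n}=19.125\,w^2\le0.085 .$$

### Lower bound at the transition

We need one elementary inequality. If $P$ is a projector and $0\le g<1$, then
$$1-P-g\ \ge\ -P\,\frac{g}{1-g}\,P.\tag{13}$$
Indeed, the difference between the two sides is $Y^\dagger Y$, with $Y=(1-g)^{1/2}-(1-g)^{-1/2}P$.

Call the six bonds joining consecutive neighbors of $p$ its *rim*. Let $R_p$ project onto an empty rim. It commutes with $B_p$ and with all $L_e$. The branching rules give
$$R_p=o_p+u_p,$$
where $o_p$ projects onto $k_p=6$ and $u_p=z_pR_p$. For $0<\tau<1$, define
$$h_p=n_p-\frac{k_p}{6}+\tau\Big(u_p-\frac16\sum_{q\sim p}u_q\Big),$$
where the sum runs over the neighbors of $p$. The last term has zero mean by translation invariance, so that
$$E_0/N+1=\omega(h_p)+(1-3x)\,\omega(\rho).\tag{14}$$

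In the sector $R_p=1$, all the $u_q$ vanish and $h_p=(1+\tau)(1-o_p)-B_p$. Apply Eq. (13) with $P=o_p$ and $g=B_p/(1+\tau)$. Together with Eq. (2), this gives
$$h_p\ge-(1+1/\tau)\,\epsilon^2\qquad(R_p=1).\tag{15}$$

In the sector $R_p=0$, we have $k_p\le5$ and
$$h_p=1-B_p-g,\qquad g=\frac16\Big(k_p+\tau\sum_{q\sim p}u_q\Big).$$
If $u_q=1$, the bond $pq$ is nonempty and the two bonds next to it at $p$ are empty. Hence $1-g\ge(1-\tau)/6$, and $g=k_p/6$ whenever $k_p\le1$. It follows that
$$\frac g{1-g}\le\frac{k_p}5+\frac6{1-\tau}\sum_{\{e,f\}}L_eL_f,$$
where the sum runs over pairs of distinct bonds at $p$. Equations (13) and (2) then give
$$h_p\ge-\frac65\,\epsilon^2-\frac6{1-\tau}\sum_{\{e,f\}}B_pL_eL_fB_p\qquad(R_p=0).\tag{16}$$

We first use $\tau=1/2$ to obtain a priori estimates. For $R_p=1$, write
$$h_p=\frac{u_p}4+\Big[\frac54(1-o_p)-B_p\Big].$$
The bracket is at least $-5\epsilon^2$, as in Eq. (15). For $R_p=0$, write
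$$h_p=\frac{n_p}{24}+\frac{23}{24}\,(1-B_p-g'),\qquad g'=\frac{24}{23}\,g\le\frac{22}{23}.$$
Here $g'/(1-g')\le22k_p$, and $B_pk_pB_p=6\epsilon^2B_p$. Applying Eq. (13) and combining the two sectors, we find
$$h_p\ge\frac{u_p}4+\frac{n_p(1-R_p)}{24}-132\,\epsilon^2 .$$

Now let $|x-1/3|=O(\epsilon^2)$. Equations (6) and (14) give $\omega(h_p)\le O(\epsilon^2)$. With the notation $\|X\|_\omega^2=\omega(X^\dagger X)$, we conclude that
$$\|u_p\|_\omega=O(\epsilon),\qquad\|n_p(1-R_p)\|_\omega=O(\epsilon).\tag{17}$$
This has two consequences.

First,
$$\|(1-z_p)(1-R_p)\|_\omega\le\|(1-z_p)B_p\|+\|n_p(1-R_p)\|_\omega=O(\epsilon).$$
Both ends of the empty bond of a mixed triangle have $z_p=R_p=0$. A given triangle is therefore mixed with probability $O(\epsilon^2)$, as used in Theorem 3.

Second, let $e=pq$. Insert $1=(1-R_q)+u_q+o_q$ to the right of $B_pn_q$. Equation (17) and the bound $\|B_po_q\|\le\epsilon$ give $\|B_pn_q\|_\omega=O(\epsilon)$. For another bond $f$ at $p$, the operator $L_f$ commutes with $B_q$. Two applications of Eq. (2) then give $\|L_eL_fB_pB_q\|\le\epsilon^2$. Consequently,
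$$\|L_eL_fB_p\|_\omega\le\epsilon^2+\|L_eB_p\|\,\|B_pn_q\|_\omega=O(\epsilon^2).$$
Each term of the sum in Eq. (16) thus has expectation $O(\epsilon^4)$.

Finally, take $\tau=1-\epsilon$. Equations (15) and (16) give
$$\omega(h_p)\ge-\frac65\,\epsilon^2-\frac45\,\epsilon^2\,\omega(R_p)-O(\epsilon^3).$$
A rim contains two bonds of each orientation, so $\omega(R_p)\le\omega(\rho)$. At $x=x_*$, the last term of Eq. (14) equals $\frac45\epsilon^2\omega(\rho)$ and compensates the term in $\omega(R_p)$. Hence
$$E_0/N\ge-1-\frac65\,\epsilon^2-O(\epsilon^3),$$
which is Eq. (12).
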